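# The range of topological free entropy dimension, and when it is additive in full free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a finitely generated MF C\*-algebra, Voiculescu's topological free entropy dimension either is independent of the generators and given by an explicit formula, or takes every value in a half-line. It is additive in a full free product, for all choices of generators of the factors, if and only if at most one factor is of the second kind. We determine its exact range on every full free product of finitely many finitely generated nuclear MF algebras. For example, the range on $C^*(\mathbb F_n)$, $n\ge2$, is $[n,\infty)$.

## 1. Introduction

C\*-algebras are unital and nonzero, and free products are full and unital. A *generating tuple* of $A$ is a finite self-adjoint tuple $x$ with $A=C^*(1,x)$. Voiculescu's topological free entropy dimension $\delta_{\rm top}(x)$ [V] is defined when $A$ is MF. Put
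$$\Delta(A)=\{\delta_{\rm top}(x): x\text{ is a generating tuple of }A\}.$$

Following [HLLS], an *MF-trace* on $A$ is a trace of the form $\mathrm{tr}_{\mathcal U}\circ\varphi$, where $\varphi$ is a unital \*-homomorphism into a norm ultraproduct of matrix algebras. Set
$$J(A)=\{a:\tau(a^*a)=0\text{ for all MF-traces }\tau\},\qquad d(A)=\dim A/J(A),$$
with the convention $1/\infty=0$.

### Previous results

Hadwin, Li and Shen proved that $\delta_{\rm top}\le1$ on nuclear MF algebras, and more generally when the topological orbit dimension $\mathfrak K^{(2)}_{\rm top}$ is finite [HLS, Corollary 4.1, Lemma 3.1]. For generating tuples $x^i$ of $A_i$, they proved that in $A_1*\cdots*A_m$,
$$\delta_{\rm top}(x^1,\dots,x^m)=\sum_{i=1}^m\delta_{\rm top}(x^i),\tag{1.1}$$
provided every $x^i$ is *stable* [HLS, Theorem 5.1]. Stability is a uniform lower bound on covering numbers. Their examples are single self-adjoint elements and generators of finite-dimensional algebras.

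Hadwin, Li, Li and Shen [HLLS] extended the upper bound to MF-nuclear algebras. They computed $\delta_{\rm top}$ when $d(A)<\infty$, and when $A$ is MF-nuclear and residually finite-dimensional. They also proved $\delta_{\rm top}\ge1$ when $A$ has either no finite-dimensional irreducible representations or infinitely many.

Dependence on generators was established in 2026.

- OpenAI's isomorphism of the free group factors [O] shows that the tracial dimension $\delta_0$ is not a von Neumann algebra invariant.
- Shlyakhtenko [S] proved that the C\*-algebras of free semicircular $n$-tuples, $n\ge2$, are all isomorphic. So $\delta_{\rm top}$ takes every integer value $n\geq2$ on that algebra.
- Elliott, Li and Niu [ELN] proved $\inf\Delta(A)=1$ for separable MF algebras with strict comparison by tracial states and a unital copy of the Jiang–Su algebra.

### New results

From now on $A,A_1,\dots,A_m$ are finitely generated MF algebras. Call $A$ **tame** if $\Delta(A)\subset[0,1]$, and **wild** otherwise. By [HLS], nuclear algebras and algebras with $\mathfrak K^{(2)}_{\rm top}<\infty$ are tame.

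**Theorem 1 (dichotomy).**

(a) If $A$ is tame, then $\Delta(A)=\{1-1/d(A)\}$.

(b) If $A$ is wild, then for every generating tuple $x$ and every real $\beta>\delta_{\rm top}(x)$ there is a finite self-adjoint tuple $y$ in $A$ with $\delta_{\rm top}(x,y)=\beta$. The set $\Delta(A)$ is a half-line contained in $[1,\infty)$.

Part (a) gives the exact value for every nuclear MF algebra. Part (b) shows that the bound $\delta_{\rm top}\le1$ of [HLS] holds for all generating tuples exactly when $\delta_{\rm top}$ is independent of the generators.

**Theorem 2 (additivity).**

(a) Formula (1.1) holds if, for each $i\ge2$, either $x^i$ is stable or $A_i$ is tame. Nothing is assumed about $x^1$.

(b) If two of the $A_i$ are wild, there are generating tuples for which the right side of (1.1) exceeds the left side by an arbitrarily large amount.

Hence (1.1) holds for all generating tuples if and only if at most one $A_i$ is wild.

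**Theorem 3 (arbitrary generators of a free product).** Let $A=A_1*\cdots*A_m$ and $s=\sum_i(1-1/d(A_i))$. Then $\Delta(A)\subset[s,\infty)$. If all the $A_i$ are tame, for instance nuclear, then
$$\Delta(A)=\begin{cases}\{s\}&\text{if }s\le1,\\ [s,\infty)&\text{if }s>1.\end{cases}$$

For example, $\Delta(C^*(\mathbb F_n))=[n,\infty)$ for $n\ge2$, and $\Delta(C^*(PSL_2(\mathbb Z)))=[7/6,\infty)$.

The method also shows that dependence on generators is not special to free group factors.

**Theorem 4.** Let $x$ be a finite self-adjoint tuple in a tracial von Neumann algebra with $\delta_0(x)>1$. For every real $\beta>\delta_0(x)$ there is a finite self-adjoint tuple $y$ in $C^*(1,x)$ with $\delta_0(x,y)=\beta$.

### Method

A bounded number of long random words in $k\times k$ unitaries expand all but about $k^2$ tangent directions. A lacunary series of such words therefore raises any dimension that exceeds $1$.

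Several ingredients are borrowed. Lacunary series raise the box dimension of graphs of Weierstrass functions in the same way. The martingale attached to a harmonic cocycle is a standard tool for random walks on groups. The sensitivity of long words to small perturbations is an idea also associated with [O]. Our use of Brouwer's theorem comes from mean dimension [LW], which Hayes [H] has adapted to microstates. The proofs use no result of [O], [S], [ELN] or [H].

## 2. Covering functions

For $X\in M_k^r$ put $\|X\|=\max\|X_i\|$ and $\|X\|_2=(\sum\mathrm{tr}\,X_i^*X_i)^{1/2}$, where $\mathrm{tr}$ is the normalized trace. Let $\mathfrak u_k$ be the real Hilbert space of skew-adjoint matrices. It has dimension $k^2$.

For bounded $S\subset M_k^r$, let $N(S,\omega)$ be the least number of sets of $\|\cdot\|$-diameter at most $\omega$ that cover $S$. Define $N_2$ likewise using $\|\cdot\|_2$. Volume comparison gives, for both $N$ and $N_2$,
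$$N(S,\omega/K)\le(5K)^{2rk^2}N(S,\omega)\qquad(K\ge1).\tag{2.1}$$
By Szarek's estimates (see [HLLS, §2.3]), there is a constant $C_r$ such that
$$C_r^{-k^2}N_2(S,\omega)\le N(S,\omega)\le C_r^{k^2}N_2(S,\omega).\tag{2.2}$$

For a finite set $\mathcal F$ of polynomials and $\gamma>0$, let $\Gamma_k^{\rm top}(x;\mathcal F,\gamma)$ be the set of self-adjoint $X\in M_k^n$ with $\big|\|p(X)\|-\|p(x)\|\big|\le\gamma$ for $p\in\mathcal F$. Its elements are *norm microstates*. By definition,
$$\delta_{\rm top}(x)=\limsup_{\omega\to0}\frac1{|\log\omega|}\inf_{\mathcal F,\gamma}\limsup_{k\to\infty}\frac{\log N(\Gamma_k^{\rm top}(x;\mathcal F,\gamma),\omega)}{k^2}.$$
By [J], $\delta_0$ is given by the same formula with $N_2$, with tracial microstates of norm at most $R$, and with a supremum over $R$ before the infimum. Both dimensions are unchanged by rescaling, so we normalize base tuples to have $\|x\|<1$.

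Let $\mathcal C$ be the universal C\*-algebra generated by self-adjoint contractions $t=(t_1,\dots,t_n)$. Every $f\in\mathcal C^r$ can be evaluated on $n$-tuples of self-adjoint contractions in $M_k$. Polynomials are Lipschitz in both norms, uniformly in $k$. Hence every $f$ is uniformly continuous in both norms, uniformly in $k$.

A *system* is a family of sets $\Gamma_k(O)$ of such matrix tuples, decreasing as $O$ runs through a directed set. We require that, for each $O$, $\Gamma_k(O)$ is nonempty for infinitely many $k$. For $f\in\mathcal C^r$ put
$$H_f(\omega)=\inf_O\limsup_{k\to\infty}\frac{\log N(f(\Gamma_k(O)),\omega)}{k^2},\qquad D(f)=\limsup_{\omega\to0}\frac{H_f(\omega)}{|\log\omega|}.$$
The following properties are immediate.

- **(P1)** $H_f$ is nonincreasing, and $H_f(\omega/K)\le H_f(\omega)+2r\log(5K)$ for $K\geq1$.
- **(P2)** If $\|f(X)-f(X')\|\le\omega$ always implies $\|g(X)-g(X')\|\le\omega'$, then $H_g(\omega')\le H_f(\omega)$. In particular, $D(g)\le D(f)$ if $g$ is a Lipschitz function of $f$, uniformly in $k$.
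- **(P3)** If $f,g\in\mathcal C^r$ and $\|f-g\|\le\omega$, then $|H_f(\omega)-H_g(\omega)|\le2r\log15$.

Let $\pi:\mathcal C\to C^*(1,x)$ send $t$ to $x$. We use two systems, both indexed by $O=(\mathcal F,\gamma)$ with $\mathcal F\subset\mathcal C$ finite.

- The *norm system* of $x$ is defined by $\|f(X)\|\le\|\pi(f)\|+\gamma$ for $f\in\mathcal F$. These conditions are preserved by unitary conjugation and direct sums.
- The *tracial system* of $(x,\tau)$ is defined by $|\mathrm{tr}f(X)-\tau(\pi(f))|\le\gamma$ for $f\in\mathcal F$. We use it only when tracial microstates exist.

**Lemma 2.1.** Let $g$ be a self-adjoint tuple in $\mathcal C$, and let $y=\pi(g)$. In the norm system, $D(t,g)=\delta_{\rm top}(x,y)$ and $D(g)\le\delta_{\rm top}(y)$. In the tracial system, $D(t,g)=\delta_0(x,y)$.

*Proof.* As observed in [V], $\delta_{\rm top}$ can be computed with *semi-microstates*, for which only the upper bounds on norms are imposed. Indeed, adding one fixed norm microstate as a direct summand turns semi-microstates into norm microstates. This map is isometric and increases the size by a constant.

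If $O$ is fine enough and $X\in\Gamma_k(O)$, then $(X,g(X))$ and $g(X)$ are arbitrarily good semi-microstates for $(x,y)$ and $y$. Conversely, fix $O$ and $\omega$. By polynomial approximation, every sufficiently good semi-microstate $(X,Y)$ satisfies $X\in\Gamma_k(O)$ and $\|Y-g(X)\|\le\omega$. This proves the assertions about the norm system.

In the tracial case, $(X,g(X))$ is likewise an arbitrarily good microstate, of norm at most $\max(1,\|g\|)$. Conversely, let $(X,Y)$ be a sufficiently good microstate of norm at most $R$. Truncating the spectra of the $X_i$ to $[-1,1]$ gives $X'\in\Gamma_k(O)$ with $\|(X,Y)-(X',g(X'))\|_2\le\omega$. Now apply (2.2). ∎

Since $D(t)\le D(t,g)$, it follows that
$$\delta_{\rm top}(x)\le\delta_{\rm top}(x,y)\quad\text{for self-adjoint tuples }y\text{ in }C^*(1,x).\tag{2.3}$$

We use two facts from [HLS, Theorem 5.4 and Lemmas 5.1–5.2]. First, $A_1*\cdots*A_m$ is MF. Second, let $\Gamma^i$ be the norm system of $x^i$ and $\Gamma$ that of $(x^1,\dots,x^m)$. Then:

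- **(FP)** Every $\Gamma_k(O)$ contains some product $\prod_i\Gamma^i_k(O_i)$, and every such product contains some $\Gamma_k(O)$. The indices can be chosen independently of $k$.

## 3. Raising the dimension

Fix an $r$-tuple $U$ of $k\times k$ unitaries. We consider words, not necessarily reduced, in the letters $s_1^{\pm1},\dots,s_r^{\pm1}$. For $\xi\in\mathfrak u_k^r$ put
$$b_\xi(s_i)=\xi_i,\qquad b_\xi(s_i^{-1})=-U_i^*\xi_iU_i.$$
For a word $w=\lambda_1\cdots\lambda_L$ put
$$b_\xi(w)=\sum_{j=1}^L\mathrm{Ad}\big((\lambda_1\cdots\lambda_{j-1})(U)\big)\,b_\xi(\lambda_j).\tag{3.1}$$
If $U_i'=e^{\xi_i}U_i$, then $w(U')w(U)^*$ is the ordered product of the exponentials of these $L$ summands. Therefore, when $L\|\xi\|\le1$,
$$\|w(U')w(U)^*-1-b_\xi(w)\|\le e^{L\|\xi\|}-1-L\|\xi\|\le L^2\|\xi\|^2.\tag{3.2}$$

**Lemma 3.1.** Let $\eta>0$, and let $\nu\ge20r^2/\eta$ be an integer. For all $k$, $L$ and $U$ there are words $w_1,\dots,w_\nu$ of length $L$ with the following property. If $T:\mathfrak u_k^r\to\mathfrak u_k^\nu$ is given by $T\xi=(b_\xi(w_i))_i$, then $T^*T$ has at most $(1+\eta)k^2$ eigenvalues smaller than $\nu L/(2r)$.

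*Proof.* Let
$$E=\Big\{\xi\in\mathfrak u_k^r:\sum_\lambda b_\xi(\lambda)=0\Big\},$$
where the sum is over the $2r$ letters. This subspace has codimension at most $k^2$.

Choose $\lambda_1,\dots,\lambda_L$ independently and uniformly. Let $Y_j:E\to\mathfrak u_k$ send $\xi$ to the $j$-th summand of (3.1), and put $S_j=Y_1+\dots+Y_j$. Then $Y_j$ is a Hilbert space contraction of rank at most $k^2$. Conditionally on the earlier letters, $Y_j$ has mean zero and $Y_j^*Y_j$ has mean $r^{-1}I_E$. Writing $\|\cdot\|_{\rm HS}$ for the unnormalized Hilbert–Schmidt norm, we get
$$\mathbb E\,S_j^*S_j=\frac jrI_E,\qquad \mathbb E\|S_j\|_{\rm HS}^2\le jk^2.$$

Expand $\mathrm{Tr}\big((S_{j+1}^*S_{j+1})^2\big)$ using $S_{j+1}=S_j+Y_{j+1}$. The four terms linear in $Y_{j+1}$ have mean zero. By Hölder's inequality, each of the six quadratic terms is at most $\|S_j\|_{\rm HS}^2$, each of the four cubic terms is at most $k\|S_j\|_{\rm HS}$, and the quartic term is at most $k^2$. Hence
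$$\mathbb E\|S_L^*S_L\|_{\rm HS}^2\le k^2\sum_{j=0}^{L-1}(6j+4\sqrt j+1)\le5L^2k^2.$$

Now take $\nu$ independent words, and let $Q$ be the average of the corresponding operators $(r/L)S_L^*S_L$. Then $\mathbb EQ=I_E$ and
$$\mathbb E\|Q-I_E\|_{\rm HS}^2\le5r^2k^2/\nu\le\eta k^2/4.$$
So for some choice of words, $Q$ has at most $\eta k^2$ eigenvalues below $1/2$. For this choice, $\|T\xi\|_2^2\ge\frac{\nu L}{2r}\|\xi\|_2^2$ on a subspace of $\mathfrak u_k^r$ of codimension at most $(1+\eta)k^2$. The min–max principle finishes the proof. ∎

Note that $\nu$ does not depend on $L$. For the rest of this section, fix any system.

**Lemma 3.2.** Let $u\in\mathcal C^r$ be a tuple of unitaries, and let $\eta,\nu$ be as above. There is a constant $c=c(r,\eta)$ such that, for all $L\ge2$ and $\varepsilon=L^{-2}$,
$$H_u(\varepsilon^{5/4})\le\max_wH_{(u,w(u))}(\varepsilon)+\frac{1+\eta}4|\log\varepsilon|+c.$$
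The maximum is over all $\nu$-tuples $w$ of words of length $L$.

*Proof.* Fix $O$ and $k$. Let $\Omega_w$ be the set of $U\in u(\Gamma_k(O))$ for which $w$ satisfies the conclusion of Lemma 3.1. These $(2r)^{L\nu}$ sets cover $u(\Gamma_k(O))$. Split $\Omega_w$ into at most
$$N\big((u,w(u))(\Gamma_k(O)),\varepsilon\big)$$
pieces, on each of which $U$ and $w(U)$ vary by at most $\varepsilon$.

Fix a piece $P$ and a point $U\in P$. Let $T$ be the operator associated with $U$ and $w$. Let $E_0$ be the spectral subspace of $T^*T$ for eigenvalues below $\nu L/(2r)$, so that $\dim E_0\le(1+\eta)k^2$.

Every $U'\in P$ can be written $U_i'=e^{\xi_i}U_i$ with $\xi\in\mathfrak u_k^r$ and $\|\xi\|\le2\varepsilon$. By (3.2),
$$\|b_\xi(w_i)\|\le\varepsilon+4L^2\varepsilon^2=5\varepsilon.$$
Consequently
$$\|\xi\|_2\le2\sqrt r\,\varepsilon,\qquad \mathrm{dist}_2(\xi,E_0)\le\frac{5\sqrt\nu\,\varepsilon}{\sqrt{\nu L/(2r)}}\le8\sqrt r\,\varepsilon^{5/4}.$$
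The ball of radius $2\sqrt r\,\varepsilon$ in $E_0$ is covered by at most $(3\varepsilon^{-1/4})^{\dim E_0}$ balls of radius $2\sqrt r\,\varepsilon^{5/4}$. The exponential is $1$-Lipschitz on $\mathfrak u_k$, so
$$N_2(P,20\sqrt r\,\varepsilon^{5/4})\le(3\varepsilon^{-1/4})^{(1+\eta)k^2}.$$
By (2.1) and (2.2), $N(P,\varepsilon^{5/4})\le e^{ck^2}\varepsilon^{-(1+\eta)k^2/4}$.

Sum over the pieces and over $w$, and let $k\to\infty$. The number of tuples $w$ is independent of $k$, so it disappears in the limit. Finally, the infimum over the directed set of indices $O$ commutes with the finite maximum over $w$. ∎

**Proposition 3.3.** If $f$ is a self-adjoint tuple in $\mathcal C$ with $D(f)=\delta>1$, then there is a self-adjoint tuple $g$ in $\mathcal C$ with
$$D(f,g)-1\ge\tfrac65(\delta-1).$$
Consequently $D(t,h)$ is unbounded as $h$ ranges over finite self-adjoint tuples.

*Proof.* Rescale so that $\|f\|\le1/2$, and put $u_j=e^{if_j}$. For self-adjoint $a,b$ of norm at most $1/2$,
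$$\|e^{ia}-e^{ib}-i(a-b)\|\le(e^{1/2}-1)\|a-b\|.$$
So $u$ and $f$ are Lipschitz functions of each other. Thus $D(u)=\delta$, and $D(u,g)=D(f,g)$ for every $g$.

Take $\eta=(\delta-1)/5$ and $\nu$ as in Lemma 3.1. Put
$$\beta=\frac{5\delta}4-\frac{1+\eta}4=1+\frac65(\delta-1).$$
Since $H_u$ is monotone, the limsup defining $D(u)$ can be computed along the scales $L^{-5/2}$, $L\in\mathbb N$. Lemma 3.2 then gives
$$\limsup_{L\to\infty}\ \max_w\frac{H_{(u,w(u))}(L^{-2})}{|\log L^{-2}|}\ge\beta.\tag{3.3}$$

We construct $\nu$-tuples $g_j$ of \*-polynomials in $u$, starting from $g_0=0$. Given $g_{j-1}$, let $K_j$ be a Lipschitz constant for it as a function of $u$. Choose $0<a_j\le2^{-j-2}$ such that $a_j\le2^{-j-2}a_i\varepsilon_i$ for all $1\le i<j$. By (3.3), choose $\varepsilon_j<1$ and a tuple of words $w^j$ with
$$H_{(u,w^j(u))}(\varepsilon_j)\ge(\beta-1/j)|\log\varepsilon_j|.$$
We may take $\varepsilon_j$ so small that $\omega_j=a_j\varepsilon_j/(2K_j+2)$ satisfies $|\log\omega_j|\le(1+1/j)|\log\varepsilon_j|$. Set $g_j=g_{j-1}+a_jw^j(u)$.

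The limit $g=\lim g_j$ exists in $\mathcal C^\nu$, and $\|g-g_j\|\le a_j\varepsilon_j/4$. Suppose the values of $(u,g)$ at two matrix tuples differ by at most $\omega_j$. Then the values of
$$a_jw^j(u)=g-g_{j-1}-(g-g_j)$$
differ by at most $(1+K_j)\omega_j+a_j\varepsilon_j/2=a_j\varepsilon_j$. By (P2),
$$H_{(u,g)}(\omega_j)\ge H_{(u,w^j(u))}(\varepsilon_j).$$
Hence $D(u,g)\ge\beta$. Replacing $g$ by its real and imaginary parts proves the first assertion. The second follows by iteration, since $D(t,h)\ge D(h)$. ∎

## 4. Prescribing the dimension

We now reach an exact value. We do this in two systems at once, arranging that they approach this value at different scales.

**Proposition 4.1.** Consider two systems, with coordinates $t^1$ and $t^2$, each having a self-adjoint tuple with $D>1$. Let $\max_iD(t^i)<\alpha<\beta$. Then there are self-adjoint tuples $g^1,g^2$ such that $D(t^i,g^i)=\beta$ for $i=1,2$, and
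$$\limsup_{\omega\to0}\frac{H_{(t^1,g^1)}(\omega)+H_{(t^2,g^2)}(\omega)}{|\log\omega|}\le\alpha+\beta.$$

*Proof.* By Proposition 3.3, choose self-adjoint $h^i$ with $D(t^i,h^i)>\beta$. Let $r$ bound the lengths of the tuples $(t^i,h^i)$, and put $c=2r\log15$.

Work first in one system and omit the superscript. For self-adjoint $g$ of the same length as $h$, write $G_g=H_{(t,g)}$. If $p$ is such a tuple consisting of polynomials in $t$, then (P2) gives
$$D(t,p)=D(t)<\alpha,\qquad D(t,p+ah)=D(t,h)>\beta\quad(a>0).\tag{4.1}$$

*Claim.* Let $0<\kappa<1$, and let $p$ be polynomial with $G_p(\omega)\le\beta|\log\omega|$ for all $\omega\le\kappa$. Then there is a self-adjoint polynomial tuple $p'$ with $\|p'-p\|\le\kappa/2$ such that

- $G_{p'}(\omega)\le\beta|\log\omega|+c$ for all $\omega\le\kappa$;
- $G_{p'}(\omega')>\beta|\log\omega'|$ for some $\omega'\le\kappa$.

To prove this, choose $a>0$ with $\|ah\|<\kappa/2$. By (4.1), $G_{p+ah}(\omega_*)>\beta|\log\omega_*|+c$ for some $\omega_*\le\kappa$. Choose a self-adjoint polynomial tuple $q$ with $\|q\|\le\kappa/2$ and $\|q-ah\|\le\omega_*$. By (P3), $G_{p+q}(\omega_*)>\beta|\log\omega_*|$.

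Let the positive integer $K$ be a Lipschitz constant for $q$, and put $p_l=p+(l/K)q$ for $0\le l\le K$. Then $(t,p_l)$ is a $2$-Lipschitz function of $(t,p_{l-1})$. By (P1) and (P2), $G_{p_l}\le G_{p_{l-1}}+c$ at every scale. Take the least $l$ for which $G_{p_l}(\omega)>\beta|\log\omega|$ for some $\omega\le\kappa$. Then $1\le l\le K$, and $p'=p_l$ proves the claim.

We now construct polynomial tuples $p_j^1,p_j^2$ and scales $\omega_j<1$ such that
$$G_{p_j^i}(\omega)\le\alpha|\log\omega|\qquad(\omega\le\omega_j,\ i=1,2).\tag{4.2}$$
Start with $p_0^i=0$, and choose $\omega_0$ using (4.1). At step $j$, call system $i$ *active* if $i\equiv j\pmod 2$. In the active system, apply the claim to $p^i_j$ with $\kappa=\omega_j$. This gives $p_{j+1}^i$ and a scale $\omega_j'\le\omega_j$. Leave the other tuple unchanged. By (4.1), we can choose $\omega_{j+1}\le\omega_j'/2$ so that (4.2) holds for $j+1$.

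The limits $g^i=\lim_jp_j^i$ exist, and $\|g^i-p_{j+1}^i\|\le\omega_{j+1}$. By (P3), on the interval $[\omega_{j+1},\omega_j]$ we have
$$G_{g^i}(\omega)\le\begin{cases}\beta|\log\omega|+2c&\text{if }i\text{ is active at step }j,\\ \alpha|\log\omega|+c&\text{otherwise.}\end{cases}$$
In the active system we also have $G_{g^i}(\omega_j')\ge\beta|\log\omega_j'|-c$. Each system is active infinitely often, so both conclusions follow. ∎

**Proof of Theorem 4.** Apply Proposition 4.1 to two copies of the tracial system of $x$, with $\delta_0(x)<\alpha<\beta$. By Lemma 2.1, $y=\pi(g^1)$ works. ∎

## 5. A lower bound for every generating tuple

**Lemma 5.1.** If $d(A)=\infty$, then either $A$ has finite-dimensional quotients of arbitrarily large dimension, or $A$ has an MF-trace whose GNS von Neumann algebra is diffuse.

*Proof.* Suppose the first alternative fails. Then $A$ has finitely many finite-dimensional irreducible representations $\theta_i$ up to equivalence, possibly none. Since $d(A)=\infty$, some MF-trace is not a convex combination of the traces $\mathrm{tr}\circ\theta_i$. Splitting its GNS algebra into atomic and diffuse parts writes it as
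$$\sum_i\alpha_i\,\mathrm{tr}\circ\theta_i+\alpha_0\tau_0,$$
where $\alpha_0>0$ and $\tau_0$ has diffuse GNS algebra.

It therefore suffices to remove the finite-dimensional summands one at a time. Let $\theta:A\to M_l$ be a surjective \*-homomorphism, let $0<\alpha<1$, and let $\tau'$ be a tracial state. We show that if $\tau=\alpha\,\mathrm{tr}\circ\theta+(1-\alpha)\tau'$ is an MF-trace, then so is $\tau'$.

Write $\tau=\mathrm{tr}_{\mathcal U}\circ\varphi$, with $\varphi:A\to\mathcal Q=\prod_{\mathcal U}M_{k_j}$. After amplifying, assume $k_j\to\infty$. Let $\mathcal L=\{a\in A:\theta(a)e_1=0\}$. Choose a dense sequence $(a_i)$ in its unit ball, and put $h=\sum2^{-i}a_i^*a_i$.

Since $\theta(h)e_1=0$, the $\tau$-distribution of $h$ has mass at least $\alpha/l$ at $0$. Lift $\varphi(h)$ to a bounded sequence of positive matrices $h_j$. Let $\varepsilon_j$ be the least $\varepsilon\ge0$ with $\mathrm{tr}\,1_{[0,\varepsilon]}(h_j)\ge\alpha/l-\varepsilon$. Then $\varepsilon_j\to0$ along $\mathcal U$. Suitable subprojections of $1_{[0,\varepsilon_j]}(h_j)$ therefore define a projection $P\in\mathcal Q$ of trace $\alpha/l$ with $\varphi(h)P=0$. It follows that $\varphi(\mathcal L)P=0$.

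Choose $v_i\in A$ with $\theta(v_i)=e_{i1}$, and put $R_i=\varphi(v_i)P$. For $a\in A$, both $v_i^*v_j-\delta_{ij}1$ and $av_j-\sum_i\theta(a)_{ij}v_i$ belong to $\mathcal L$. Hence
$$R_i^*R_j=\delta_{ij}P,\qquad\varphi(a)R_j=\sum_i\theta(a)_{ij}R_i.$$
So $e=\sum R_iR_i^*$ is a projection commuting with $\varphi(A)$, and $\mathrm{tr}_{\mathcal U}(\varphi(a)e)=\alpha\,\mathrm{tr}\,\theta(a)$. The corner $(1-e)\mathcal Q(1-e)$ is again a norm ultraproduct of matrix algebras. The homomorphism $(1-e)\varphi$ shows that $\tau'$ is an MF-trace. ∎

**Lemma 5.2.** Consider the norm system of a generating tuple $x$ of $A$, and let $\sigma<1-1/d(A)$. There are a tuple $f\in\mathcal C^r$ with $\|f\|\le1$ and a constant $K\ge1$ with the following property. For each $O$ there is $q\ge1$ such that, for every $k\in q\mathbb N$, one can find

- a tuple $X\in\Gamma_k(O)$,
- a subspace $W\subset\mathfrak u_k$ with $\dim W\ge\sigma k^2$,
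- a real-linear map $\Lambda:M_k^r\to W$ with $\|\Lambda(T)\|\le K\|T\|$,

such that $\Lambda([Z,f(X)])=Z$ for all $Z\in W$. The commutator is taken entrywise.

*Proof.* Write $\mathrm{sk}(T)=(T-T^*)/2$. One of the following two cases applies: the first if $d(A)<\infty$, and one of the two by Lemma 5.1 otherwise.

*Case 1: $A$ has a quotient $B$ of finite dimension $q$ with $1-1/q\ge\sigma$.* Choose a finite group $G$ of unitaries spanning $B$, for instance the blockwise signed permutation matrices. Let $f=(f_v)_{v\in G}$ consist of contractive lifts to $\mathcal C$.

For $k\in q\mathbb N$, represent $B$ on $\mathbb C^k$ by a multiple of its left regular representation, and let $X$ be the image of $x$. The commutant has dimension $k^2/q$, and $\mathcal E(T)=|G|^{-1}\sum_vvTv^*$ is the expectation onto it. Put
$$W=\mathfrak u_k\cap\ker\mathcal E,\qquad\Lambda(T)=(\mathrm{id}-\mathcal E)\,\mathrm{sk}\Big(|G|^{-1}\sum_vT_vv^*\Big).$$
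Since $[Z,v]v^*=Z-vZv^*$, all the requirements hold with $K=2$.

*Case 2: $A$ has an MF-trace $\tau$ with diffuse GNS algebra.* Choose $r$ and $0<\mu<1/r$ with $r(r-1)\mu^2\ge\sigma$. The GNS algebra contains a self-adjoint element distributed uniformly on $\{1,\dots,r\}$. By Kaplansky's density theorem, there is a self-adjoint $a\in\mathcal C$ whose distribution under $\tau\circ\pi$ gives mass greater than $\mu$ to each interval $I_j=(j-\frac14,j+\frac14)$, $1\le j\le r$. Put $f_j=\phi_j(a)$, where $\phi_j:\mathbb R\to[0,1]$ is continuous, equals $1$ on $I_j$, and vanishes on the other intervals.

Since $\tau$ is an MF-trace, for each $O$ there are $q$ and $X_0\in\Gamma_q(O)$ with $\mathrm{tr}\,1_{I_j}(a(X_0))>\mu$ for all $j$. Let $X$ be the direct sum of $k/q$ copies of $X_0$, and put $P_j=1_{I_j}(a(X))$. Define
$$\Pi(T)=\sum_{i\ne j}P_i\,\mathrm{sk}(T)P_j,\qquad W=\Pi(M_k),\qquad\Lambda(T)=\Pi\Big(\sum_jT_jP_j\Big).$$
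Then $\dim W\ge r(r-1)\mu^2k^2$ and $\|\Pi\|\le2$. For $Z\in W$ we have $[Z,f_j(X)]P_j=ZP_j$ and $\sum_jZP_j=Z$. So the requirements hold with $K=2r$. ∎

**Proposition 5.3.** Let $A=A_1*\cdots*A_m$ with $m\ge1$, and let $\sigma<\sum_i(1-1/d(A_i))$. Work in the norm system of $(x^1,\dots,x^m)$. Let $g$ be a self-adjoint tuple in $\mathcal C$ such that $\pi(g)$ generates $A$. Then there is $c>0$ such that for each $O$ there is $q$ with
$$N(g(\Gamma_k(O)),\omega)\ge(c/\omega)^{\sigma k^2}\qquad(k\in q\mathbb N,\ 0<\omega<c).$$

*Proof.* Write $\sigma=\sum\sigma_i$ with $\sigma_i<1-1/d(A_i)$. Lemma 5.2 gives tuples $f^i$ and a common constant $K$. Regard $f=(f^1,\dots,f^m)$ as a tuple in $\mathcal C$, and put $\rho=1/(8K)$.

Since $\pi(g)$ generates $A$, there is a polynomial tuple $p$ with $\|\pi(f-p(g))\|<\rho/(4K)$. After refining $O$, we may assume that
$$\|f(Y)-p(g(Y))\|\le\rho/(4K)\qquad(Y\in\Gamma_k(O)).$$
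By (FP), choose $O_i$ with $\prod_i\Gamma^i_k(O_i)\subset\Gamma_k(O)$. Let $q$ be the product of the integers that Lemma 5.2 gives for the $O_i$. For $k\in q\mathbb N$, take the corresponding $X^i,W_i,\Lambda_i$. Put $X=(X^i)_i$, $\Lambda=\bigoplus\Lambda_i$ and $W=\bigoplus W_i$, and give $W$ the norm $\|\cdot\|$.

For $Z\in W$, the tuple $X^Z=(e^{Z_i}X^ie^{-Z_i})_i$ lies in $\Gamma_k(O)$. Define a continuous map $\Psi:W\to W$ by
$$\Psi(Z)=\Lambda\big(p(g(X^Z))-f(X)\big).$$
For a contraction $T$, Taylor's formula gives $\|e^{Z_i}Te^{-Z_i}-T-[Z_i,T]\|\le2\|Z_i\|^2$. Hence, for $\|Z\|\le\rho$,
$$\|\Psi(Z)-Z\|\le K\Big(\frac\rho{4K}+2\rho^2\Big)=\frac\rho2.$$
If $Z_0\in W$ and $\|Z_0\|\le\rho/2$, then $Z\mapsto Z_0+Z-\Psi(Z)$ maps the $\rho$-ball of $W$ into itself. Brouwer's theorem gives $Z$ with $\Psi(Z)=Z_0$.

Thus the image of $g(\Gamma_k(O))$ under $Y\mapsto\Lambda(p(Y)-f(X))$ contains the $\rho/2$-ball of $W$. On $\{\|Y\|\le\|g\|\}$, this map has a Lipschitz constant $K'>0$ independent of $O$ and $k$. Comparing volumes in $W$ gives
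$$N(g(\Gamma_k(O)),\omega)\ge\Big(\frac\rho{2K'\omega}\Big)^{\dim W}.$$
Since $\dim W\ge\sigma k^2$, we may take $c=\rho/(2K')$. ∎

## 6. Proofs of Theorems 1–3

The case $d(A)<\infty$ is treated in [HLLS]. We include the upper bound because we also need the approximation behind it.

**Lemma 6.1.** Suppose $d=d(A)<\infty$. Let $x$ be a generating tuple, and let $\bar x$ be its image in $B=A/J(A)$. For every $\varepsilon>0$ there is $O$ such that, for all $k$, each $X\in\Gamma_k(O)$ satisfies
$$\|X-\theta(\bar x)\|_2<\varepsilon$$
for some \*-homomorphism $\theta:B\to M_k$ with $\mathrm{tr}\,\theta(1)>1-\varepsilon$. If $B$ is commutative, $\theta$ can be chosen unital. Moreover, $\delta_{\rm top}(x)\le1-1/d$.

*Proof.* If the approximation failed, increasingly good counterexamples would define a unital homomorphism from $A$ into a tracial ultraproduct of matrix algebras. Its trace is an MF-trace, so it factors through $B$. Finite systems of matrix units lift from tracial ultraproducts to matrix units, possibly nonunital. Finite partitions of unity by projections lift to partitions of unity. These lifts contradict the choice of the counterexamples.

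Write $B=\bigoplus M_{n_i}$. Up to unitary conjugacy there are at most $(k+1)^d$ homomorphisms $\theta:B\to M_k$. If $\theta$ has multiplicities $\mu_i$ and $\mathrm{tr}\,\theta(1)>1-\varepsilon>0$, then
$$\dim\theta(B)'\ge\sum\mu_i^2\ge\frac{(\sum n_i\mu_i)^2}d\ge\frac{(1-\varepsilon)^2k^2}d.$$

Every unitary has the form $e^ZU_0$, where $U_0$ is a unitary in $\theta(B)'$, $Z\in\mathfrak u_k$ is orthogonal to $\theta(B)'$, and $\|Z\|_2\le\pi$. To see this, take a shortest geodesic from the unitary group of $\theta(B)'$ to the given unitary, in the bi-invariant metric defined by $\|\cdot\|_2$.

The orbit of $\theta(\bar x)$ is therefore a $2\sqrt n$-Lipschitz image of a Euclidean ball of radius $\pi$ and dimension $k^2-\dim\theta(B)'$. For $\varepsilon\le\omega<1$ this gives
$$N_2(\Gamma_k(O),4\omega)\le(k+1)^d\,(c_n/\omega)^{(1-(1-\varepsilon)^2/d)k^2},$$
with $c_n$ depending only on $n$. Use (2.2), and let $k\to\infty$, $\varepsilon\to0$ and $\omega\to0$, in that order. ∎

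**Proof of Theorem 1.** Proposition 5.3, with $m=1$ and $g=t$, gives $\delta_{\rm top}(x)\ge1-1/d(A)$ for every generating tuple. If $d(A)<\infty$, Lemma 6.1 gives equality, and $A$ is tame. If $d(A)=\infty$, then $\Delta(A)\subset[1,\infty)$, so tameness forces $\Delta(A)=\{1\}$. This proves (a). It also shows that $\Delta(A)\subset[1,\infty)$ when $A$ is wild.

Now let $A$ be wild, and let $z$ be a generating tuple with $\delta_{\rm top}(z)>1$. In the norm system of any generating tuple $x$, lift $z$ to a self-adjoint tuple $h$. Lemma 2.1 and (2.3) give
$$D(t,h)=\delta_{\rm top}(x,z)\ge\delta_{\rm top}(z)>1.\tag{6.1}$$
Apply Proposition 4.1 to two copies of this system, with $\delta_{\rm top}(x)<\alpha<\beta$. Then $y=\pi(g^1)$ satisfies $\delta_{\rm top}(x,y)=\beta$. ∎

**Proof of Theorem 2.** (a) The inequality $\le$ in (1.1) follows from (FP).

For the reverse inequality, fix $\sigma_i<\delta_{\rm top}(x^i)$ for $i\ge2$. There is $c_i>0$ such that for each $O_i$ there is $q_i$ with
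$$N(\Gamma^i_k(O_i),\omega)\ge(c_i/\omega)^{\sigma_ik^2}\qquad(k\in q_i\mathbb N,\ 0<\omega<c_i).\tag{6.2}$$
If $A_i$ is tame, this follows from Theorem 1(a) and Proposition 5.3. If $x^i$ is stable, it follows from [HLS, Definition 5.2], which requires such a bound for norm microstates.

Given $O$, choose $O_i$ with $\prod_i\Gamma_k^i(O_i)\subset\Gamma_k(O)$, and put $q=q_2\cdots q_m$. The set of sizes $k$ with $\Gamma^1_k(O_1)\ne\emptyset$ is closed under addition, so its image in $\mathbb Z/q\mathbb Z$ is a subgroup. For each class in this subgroup, fix one tuple in some $\Gamma^1_l(O_1)$ with $l$ in that class. Adding a suitable one as a direct summand embeds any nonempty $\Gamma^1_k(O_1)$ isometrically into $\Gamma^1_{k'}(O_1)$, where $q$ divides $k'$ and $k'-k$ is bounded.

Taking products of maximal $\omega$-separated sets gives, for $\omega<\frac12\min c_i$,
$$N(\Gamma_{k'}(O),\omega)\ge N(\Gamma^1_k(O_1),2\omega)\prod_{i\ge2}\Big(\frac{c_i}{2\omega}\Big)^{\sigma_ik'^2}.$$
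The constants $c_i$ do not depend on $O$. So, with $H_{t^1}$ computed in the norm system of $x^1$,
$$H_t(\omega)\ge H_{t^1}(2\omega)+\sum_{i\ge2}\sigma_i\log\frac{c_i}{2\omega}.$$
Divide by $|\log\omega|$, take the limsup, and let $\sigma_i\uparrow\delta_{\rm top}(x^i)$.

(b) Suppose $A_1$ and $A_2$ are wild. Start with any generating tuples $x^i$, and take $\beta>\alpha>\max(\delta_{\rm top}(x^1),\delta_{\rm top}(x^2))$. By (6.1), Proposition 4.1 applies to the norm systems of $x^1$ and $x^2$. For $i=1,2$, the tuple $y^i=(x^i,\pi(g^i))$ generates $A_i$ and has dimension $\beta$. By Lemma 2.1, (FP) and Proposition 4.1,
$$\delta_{\rm top}(y^1,y^2,x^3,\dots,x^m)\le\alpha+\beta+\sum_{i\ge3}\delta_{\rm top}(x^i).$$
The two sides of (1.1) thus differ by at least $\beta-\alpha$, which can be arbitrarily large. ∎

**Proof of Theorem 3.** Lift any generating tuple $z$ of $A$ to a self-adjoint tuple $g$ in $\mathcal C$. Lemma 2.1 and Proposition 5.3 give $\delta_{\rm top}(z)\ge D(g)\ge s$.

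Suppose all the $A_i$ are tame. Then $s\in\Delta(A)$, by Theorems 1(a) and 2(a). If $s>1$, Theorem 1(b) gives $\Delta(A)=[s,\infty)$.

If $s\le1$, it suffices by Theorem 1(a) to show that $A$ is tame. Write $d_i=d(A_i)$. Each nonzero term $1-1/d_i$ is at least $1/2$. So either at most one $d_i$ exceeds $1$, or two of them equal $2$ and the others equal $1$.

Put $A_i'=A_i/J(A_i)\cong\mathbb C^{d_i}$ if $d_i\le2$, and $A_i'=A_i$ otherwise. Then $A'=A_1'*\cdots*A_m'$ is one of the $A_i$, or one of the nuclear MF algebras $\mathbb C$, $\mathbb C^2$ and $\mathbb C^2*\mathbb C^2$. Hence $A'$ is tame.

Let $\Gamma'$ and $D'$ refer to the norm system of the image of $x=(x^1,\dots,x^m)$ in $A'$. By Lemma 6.1 and (FP), for every $O'$ and $\varepsilon>0$ there is $O$ such that, for all $k$, $\Gamma_k(O)$ lies in the $\|\cdot\|_2$-neighbourhood of radius $\varepsilon$ of $\Gamma'_k(O')$. Uniform continuity of $g$ in $\|\cdot\|_2$, together with (2.2), now gives $D(t,g)\le D'(t,g)$. Therefore
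$$\delta_{\rm top}(z)\le\delta_{\rm top}(x,z)=D(t,g)\le D'(t,g)\le1.$$
The last inequality holds because $D'(t,g)$ is the dimension of a generating tuple of $A'$. ∎

We do not decide whether tameness implies $\mathfrak K^{(2)}_{\rm top}<\infty$, or whether $\Delta(A)$ always contains its left endpoint.
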